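# INTEGRABLE COUPLED KdV SYSTEMS WITH DEGENERATE DISPERSION

Claude

*Autonomous unpublished manuscript*

PACS (02.30.Ik, 02.30.Jr)

**Abstract.** We classify $N$-coupled KdV systems whose dispersion matrix is a projector and whose dispersive part is semisimple. We require only a fifth order symmetry and assume no recursion operator. An irreducible system with such a symmetry is either a Jordan KdV system or has exactly one dispersive field. For one dispersive field we give necessary and sufficient conditions for all $N$, and prove that this one symmetry implies an infinite commuting hierarchy. The resulting class is strictly larger than the corresponding class of Gürses and Karasu. New examples with $N=4$ and $N=6$ are given.

## I. Introduction

Gürses and Karasu [1,2] studied the systems

$$q_t=F=b\,q_{xxx}+s(q,q_x),\qquad q\in\mathbb C^N, \tag{1}$$

where $b$ is a constant matrix and $s$ is bilinear. They found the conditions for (1) to admit a recursion operator

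$$R\sigma=b\,\sigma_{xx}+\sigma\cdot q+c(D^{-1}\sigma,q_x), \tag{2}$$

with bilinear $\cdot$ and $c$, normalized by

$$Rq_x=F. \tag{3}$$

In their degenerate class $b$ is a projector of rank $N-1$. They stressed that their classification is partial and is tied to the form (2).

For $b=1$ no such ansatz is needed. By Svinolupov's theorem [3,4], a system with symmetric $s$ has a symmetry $q_{xxxxx}+\dots$ if and only if $s$ is a Jordan product. For singular $b$, the known integrable systems include those of Ito [5], Kupershmidt [6], and Antonowicz and Fordy [7]. The closest work to ours is that of Bolsinov, Konyaev and Matveev [8]. They construct systems with dispersion of rank one from a Nijenhuis operator, and prove that the flows commute under a genericity condition. These are constructions. The symmetry classifications for singular $b$ that we know concern two components [9,10], or one scalar and one isotropic vector [11].

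In this work we prove a degenerate counterpart of Svinolupov's theorem for all $N$. Let $b^2=b\neq0$, and write $q=(u,v)$ with $u\in J=\operatorname{im}b$ and $v\in U=\ker b$. Define a product on $J$ by $3\,y\circ w=b\,s(y,w)$. We assume throughout:

**(H)** $(J,\circ)$ is commutative and is a direct sum of simple algebras with nonzero products.

For rank one, (H) says only that the coefficient of $uu_x$ in $u_t$ is nonzero. We then scale it to 3.

**Definition.** A *fifth order symmetry* of (1) is a polynomial symmetry $G=b\,q_{xxxxx}+\text{nonlinear terms}$. The system is *irreducible* if no linear change of variables produces a closed proper subsystem.

The letters $f,g,h$ denote arbitrary functions of $x$. A numerical subscript on $q,u,v,f,g,h$ denotes an $x$-derivative. With a prime for the Fréchet derivative, we put

$$[X,Y]=X'[Y]-Y'[X],\qquad [f,h]=fh_1-f_1h,\qquad f\triangleright\rho=fD\rho+2f_1\rho .$$

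We shall often use the identity

$$(\rho'[X])'[Y]-(\rho'[Y])'[X]=\rho'\big[[X,Y]\big]. \tag{4}$$

**Proposition 1.** Let $b$ have rank one. The following are equivalent.

(i) The system (1) has a fifth order symmetry.

(ii) The system has the form

$$u_t=u_3+3uu_1+Dk,\qquad v_t=\Phi(u)+a+z, \tag{5}$$

$$k=\tfrac12\langle v,v\rangle,\qquad \Phi(f)=fPv_1+f_1Tv,\qquad a=v_1*v,\qquad z=z(v_1,v).$$

Here $P,T$ are matrices, $\langle\,,\rangle$ is a symmetric form, and $*$, $z(\,,)$ are bilinear products on $U$. With

$$\bar a=Tv*v,\qquad \rho_1=k,\qquad \rho_{j+1}=\tfrac12\rho_j'[\bar a],\qquad a^{(2)}=a*v+[a,\bar a],$$

they satisfy

- (C1) $PT=T$ and $TP=T+P^2-P$;
- (C2) $\langle v,Pw\rangle=\langle v,w\rangle$ and $\langle v,Tv\rangle=\langle v,v\rangle$;
- (C3) $[a,\Phi(f)]=f_1a+f_2\bar a$ and $[z,\Phi(f)]=0$ for all $f$;
- (C4) $[a,z]=0$ and $k'[z]=0$;
- (C5) $\rho_1'[a]=D\rho_2$ and $\rho_2'[a]=D\rho_3$;
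- (C6) $[a,a^{(2)}]=0$.

(iii) The system has pairwise commuting polynomial symmetries $K_n=b\,q_{2n+1}+\text{nonlinear terms}$ for all $n\ge1$.

Every such system also has infinitely many local conservation laws.

The conditions (C1)–(C6) are finitely many polynomial equations on the constants in (1). Irreducibility is not assumed in Proposition 1.

**Proposition 2.** Let $b$ have any rank, and let (1) be irreducible. Then (1) has a fifth order symmetry if and only if either $b=1$ and $J$ is a simple Jordan algebra, or $b$ has rank one and (1) is a system of Proposition 1.

Section II contains the part of the calculation common to all ranks. Sections III and IV prove the two propositions. Section V compares the result with the class (2), (3).

## II. Conditions for all ranks of $b$

Give $q$ weight 2 and $D$ weight 1. Since (1) is homogeneous, we may take $G$ of weight 7. Its quadratic terms then carry three derivatives and its cubic terms carry one. We write $q_\tau=G$ and compare $q_{t\tau}$ with $q_{\tau t}$. We use the symbolic method [12,13], in which the arguments of a multilinear term are exponentials.

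**(A). Quadratic terms.** Let $b$ have eigenvalues $\epsilon_1,\epsilon_2$ on the two arguments of a term and $\epsilon_0$ on its value. The symbols of the quadratic parts of $F$ and $G$ satisfy

$$\Omega_3\hat G=\Omega_5\hat F,\qquad \Omega_n=\epsilon_0(\xi+\eta)^n-\epsilon_1\xi^n-\epsilon_2\eta^n .$$

For terms $uv$ in $u_t$, $\Omega_3$ has the factor $3\xi^2+3\xi\eta+\eta^2$. For terms $uu$ in $v_t$, it has the factor $\xi^2-\xi\eta+\eta^2$. In both cases the factor is coprime to $\Omega_5$. As $\hat F$ is linear in $\xi,\eta$, these terms are absent from $F$ and $G$. Hence

$$u_t=u_3+3u\circ u_1+\langle v,v_1\rangle,\qquad v_t=\Phi(u)+m,\qquad \Phi(f)=P_fv_1+T_{f_1}v. \tag{6}$$

Here $\langle\,,\rangle$ is $J$-valued, the matrices $P_y,T_y$ are linear in $y\in J$, and $m$ is bilinear in $v_1,v$. The same relation gives

$$u_\tau=u_5+5u\circ u_3+10u_1\circ u_2+D^2\langle v,v_1\rangle+\dots,\qquad v_\tau=\Phi(u_2)+M+\dots$$

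The dots are cubic terms, and $M$ is an undetermined quadratic expression in $v$ with three derivatives.

**(B). Cubic terms.** No composition of two of these quadratic terms gives $uuv$ in the $u$-equation or $uuu$ in the $v$-equation. So $G$ has no such terms.

Consider the terms $uuv$ in the $v$-equation, and let $Q$ be the corresponding part of $v_\tau$. Polarize with $f=e^{\xi x}y$ and $h=e^{\eta x}w$, where $y,w\in J$. After division by $\xi+\eta$ the equation reads

$$(\xi^2-\xi\eta+\eta^2)\hat Q+(\xi-\eta)[\Phi(f),\Phi(h)]=(2\xi^2-\xi\eta+2\eta^2)\Phi(f\circ h).$$

Equivalently,

$$(\xi^2-\xi\eta+\eta^2)\big(\hat Q-3\Phi(f\circ h)\big)=(\eta-\xi)\mathcal E, \tag{7}$$

where $\mathcal E=[\Phi(f),\Phi(h)]-\Phi(f\circ h_1-f_1\circ h)$. Omitting the exponential factor,

$$\begin{aligned}\mathcal E={}&[P_y,P_w]v_2+\big\{\eta\,(P_yP_w+[P_y,T_w]-P_{y\circ w})-\xi\,(P_wP_y+[P_w,T_y]-P_{y\circ w})\big\}v_1\\&+\big\{\eta^2(P_yT_w-T_{y\circ w})+\xi\eta\,[T_y,T_w]-\xi^2(P_wT_y-T_{y\circ w})\big\}v .\end{aligned}$$

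By (7) this is divisible by $\xi^2-\xi\eta+\eta^2$. Therefore

$$[P_y,P_w]=0,\qquad P_yP_w+[P_y,T_w]=P_{y\circ w},\qquad P_yT_w+[T_y,T_w]=T_{y\circ w}. \tag{8}$$

Next consider the terms $uvv$ in the $u$-equation, and let $S$ be the corresponding part of $u_\tau$. Let $\xi$ be the symbol of $D$ on $u$, and $\eta$ the sum of its symbols on the two factors $v$. With $\gamma=\langle v,v_1\rangle$,

$$\eta(3\xi^2+3\xi\eta+\eta^2)S=(\xi+\eta)(5\xi^2+5\xi\eta+2\eta^2)\,u\circ\gamma+\eta(2\xi+\eta)\,\gamma'[\Phi(u)].$$

By (H), $J$ has zero annihilator, so the symbol of $\gamma$ vanishes at $\eta=0$. Thus $\langle\,,\rangle$ is symmetric and $\gamma=Dk$, with $k=\frac12\langle v,v\rangle$. The equation becomes

$$(3\xi^2+3\xi\eta+\eta^2)\big(S-3D(u\circ k)\big)=(\xi+\eta)(2\xi+\eta)\big\{k'[\Phi(u)]-(2\xi+\eta)\,u\circ k\big\}.$$

The braces are linear in the symbols and divisible by the quadratic factor on the left, so they vanish. Hence $S=3D(u\circ k)$ and

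$$\langle v,P_yw\rangle=y\circ\langle v,w\rangle,\qquad \langle v,T_yv\rangle=y\circ\langle v,v\rangle\qquad(v,w\in U). \tag{9}$$

## III. Classification for the class rank $b=1$

Here $J=\mathbb C$, and (8), (9) are (C1), (C2). They are equivalent to

$$[\Phi(f),\Phi(h)]=\Phi([f,h]),\qquad k'[\Phi(f)]=f\triangleright k. \tag{10}$$

In brackets of $v$-components, $u$ is treated as a parameter. Since (iii) implies (i), two implications remain.

### (A). Necessity: (i) implies (ii)

By Section II,

$$u_\tau=(\text{terms in }u)+D^3k+3D(uk)+\mu,\qquad v_\tau=\Phi(u_2+\tfrac32u^2)+M+Y(u)+\nu .$$

Here $Y(f)=fY_0+f_1Y_1$ is quadratic in $v$, and $\mu,\nu$ are cubic in $v$. We compare terms by their degree in $v$.

**Degree two.** The $v$-equation, separated by degree in $u$, gives

$$Y(u_3)=[\Phi(u),M]-[\Phi(u_2),m], \tag{11}$$

$$Y(3uu_1)=[\Phi(u),Y(u)]-[\Phi(\tfrac32u^2),m]. \tag{12}$$

For $X$ without explicit $x$, define $\delta_j$ by $[\Phi(f),X]=\sum_jf_j\,\delta_jX$. We have $[\Phi(f),hX]=h[\Phi(f),X]+fh_1PX$. Together with (10) and the Jacobi identity this gives

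$$[\delta_0,\delta_j]=(1-P)\delta_{j-1}\quad(j\ge1),\qquad [\delta_1,\delta_2]=\delta_2 .$$

Equation (11) says

$$\delta_0M=\delta_1M=0,\quad \delta_2M=\delta_0m,\quad Y_0=\delta_3M-\delta_1m,\quad Y_1=\delta_4M-\delta_2m .$$

It follows that

$$\delta_0Y_0=(1-P)(\delta_2M-\delta_0m)-\delta_1\delta_0m=-\delta_1\delta_2M=-\delta_0m .$$

On the other hand, the coefficient of $u^2$ in (12) gives $\delta_0Y_0=\frac32\delta_0m$. Hence

$$\delta_0m=[Pv_1,m]=0. \tag{13}$$

Put $W(f)=f\delta_3M+f_1\delta_4M$ and $\Phi_1(f)=-f\delta_1m-f_1\delta_2m$. Then

$$[\Phi(f),M]=W(f_3),\qquad [m,\Phi(f)]=\Phi_1(f_1),\qquad Y=W+\Phi_1. \tag{14}$$

Let $\Theta(f,h)=[\Phi(f),W(h)]-W(f\triangleright h)$. Since $D^3[f,h]=f\triangleright h_3-h\triangleright f_3$, the Jacobi identity gives $\Theta(f,h_3)=\Theta(h,f_3)$. The left side has at most two derivatives on $f$ and the right side at least three. Therefore

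$$[\Phi(f),W(h)]=W(f\triangleright h). \tag{15}$$

Now (12) reduces to $[\Phi(u),\Phi_1(u)]=0$. So

$$\Lambda(f,h)=[\Phi(f),\Phi_1(h)]-\Phi_1([f,h])$$

is antisymmetric. The Jacobi identity and (14) give

$$\Lambda(f,h_1)=\Lambda(h,f_1). \tag{16}$$

Thus $\xi+\eta$ annihilates the symbol of $\Lambda$, and

$$[\Phi(f),\Phi_1(h)]=\Phi_1([f,h]). \tag{17}$$

Set $a=\Phi_1(1)=v_1*v$ and $z=m-a$. By (14) and (17), $[a,\Phi(f)]=\Phi_1(f_1)$ and $[z,\Phi(f)]=0$. The coefficient of $f_2$ in $[a,\Phi(f)]$ is $Tv*v$. Hence $\Phi_1(f)=fa+f_1\bar a$, and (C3) holds.

**Degree three, $u$-equation.** With $r=k'[m]-\mu$ we obtain

$$D^2r=k'[M],\qquad 3D(ur)+\mu'[\Phi(u)]=Dk'[W(u)+\Phi_1(u)]. \tag{18}$$

The first equation, with (4), (10) and (14), gives

$$D^2\big(r'[\Phi(f)]\big)=f\triangleright D^2r-k'[W(f_3)].$$

Since $r$ carries one derivative, $r'[\Phi(f)]=f\alpha+f_1\beta-f_2\theta$, where $\theta$ is a cubic form in $v$. The coefficients of $f,f_1,f_2$ give $\alpha=Dr$, $\beta=0$ and $r=D\theta$. Consequently

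$$\theta'[\Phi(f)]=fD\theta-f_1\theta,\qquad k'[W(f)]=2fD\theta+f_1\theta .$$

All terms with $\theta$ now cancel in the second equation of (18), leaving

$$(k'[m])'[\Phi(u)]=Dk'[\Phi_1(u)].$$

By (4), the left side equals $u\triangleright k'[m]+k'[\Phi_1(u_1)]$. Also $k'[\Phi_1(f)]=fk'[a]+2f_1\rho_2$. The coefficients of $u$ and $u_1$ give $k'[m]=k'[a]=D\rho_2$. Thus

$$k'[z]=0,\quad k'[\Phi_1(f)]=f\triangleright\rho_2,\quad \rho_2'[\Phi(f)]=f\triangleright\rho_2,\quad \mu=D(\rho_2-\theta). \tag{19}$$

**Degree three, $v$-equation.** This reads

$$[M+Y(u),m]+[\nu,\Phi(u)]=\Phi(3u_1k).$$

Put $\nu=\Phi(k)+\tilde\nu$. By (10), $[\Phi(k),\Phi(u)]=\Phi(3u_1k)$, where $k$ is also varied. So the terms linear in $u$ give

$$[\Phi(u),\tilde\nu]=[W(u)+\Phi_1(u),\,a+z]. \tag{20}$$

We separate the unknown $W$ from $a$ and $z$ by a grading. Define $\mathcal DX=[\Phi(x),X]$ on vector fields and $\mathcal D\rho=xD\rho-\rho'[\Phi(x)]$ on scalars. By the Jacobi identity and (4), $\mathcal D$ is a derivation of both $[X,Y]$ and $\rho'[X]$. Call its eigenvalues *levels*. From (10), (15), (17), (19) and the formula for $\theta'[\Phi(f)]$, the levels are:

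| expression | level |
|---|---|
| $k,\ \rho_2$ | $-2$ |
| $\Phi(1),\ a,\ W(Dk),\ \Phi(D\theta)$ | $-1$ |
| $z,\ \Phi_1(x)$ | $0$ |
| $\theta$ | $1$ |
| $W(1)$ | $2$ |
| $W(x)$ | $3$ |

Insert (20) with $u=1$ and $u=x$ into the identity

$$(\mathcal D+1)[\Phi(1),\tilde\nu]=[\Phi(1),\mathcal D\tilde\nu].$$

The left side has no part of level $-1$. On the right that part is $[\Phi(1),[\Phi_1(x),z]]=[a,z]$. Hence $[a,z]=0$, and (C4) holds. By (C3), $z$ then commutes with every $\Phi_1(f)$.

Note that $[a,\Phi_1(x)]=a^{(2)}$, which has level $-1$. Equation (20) with $u=x$ becomes $\mathcal D\tilde\nu=-a^{(2)}+[W(x),a+z]$. Therefore

$$\tilde\nu=a^{(2)}+(\text{terms of levels }0,2,3). \tag{21}$$

**Degree four.** The two equations are

$$Y(Dk)+[\nu,m]=\Phi(\mu),\qquad 3D(kDk)+\mu'[m]=Dk'[\nu].$$

We have $[\Phi(k),m]=\Phi(k'[m])-\Phi_1(Dk)$ and $k'[\Phi(k)]=3kDk$. So they reduce to

$$W(Dk)+\Phi(D\theta)+[\tilde\nu,a+z]=0,\qquad (\rho_2-\theta)'[a+z]=k'[\tilde\nu].$$

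By (21), the part of level $-2$ of the first is $[a^{(2)},a]=0$. This is (C6). The part of level $-3$ of the second is $\rho_2'[a]=k'[a^{(2)}]$. By (4) and (19),

$$k'[a^{(2)}]=D\big(x\rho_2'[a]+2\rho_3\big)-x\triangleright\rho_2'[a]=2D\rho_3-\rho_2'[a].$$

Hence $\rho_2'[a]=D\rho_3$. This completes (C5) and the proof of (ii).

### (B). Sufficiency: (ii) implies (iii)

Assume (C1)–(C6), and put $\Phi_0=\Phi$ and $\Phi_1(f)=fa+f_1\bar a$. We show that these generate a representation of a current algebra. This is analogous to the presentation of the positive part of an affine algebra by Serre relations [14], with (C6) as the Serre relation. The proof below is direct.

**Lemma 1.** There are expressions $\Phi_n(f)=fA_n(v)v_1+f_1B_n(v)$, polynomial in $v$, such that

$$[\Phi_i(f),\Phi_j(h)]=\Phi_{i+j}([f,h])\qquad(i,j\ge0). \tag{22}$$

*Proof.* The case $i+j=0$ is (10). For $i+j=1$, (C3) gives $\Lambda(f,1)=0$ and, by the Jacobi identity, (16). So $\eta\hat\Lambda(\xi,\eta)$ is symmetric and divisible by $\eta^2$, hence by $\xi^2\eta^2$. Its degree is at most three, so $\Lambda=0$.

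Let $n\ge2$ and assume (22) for $i+j<n$. For $1\le i<n$ put $\omega_i(f,h)=[\Phi_i(f),\Phi_{n-i}(h)]$. Each term of $\omega_i$ has two derivatives in total, and $\omega_{n-i}(h,f)=-\omega_i(f,h)$. The Jacobi identity gives

$$[\Phi_0(g),\omega_i(f,h)]=\omega_i([g,f],h)+\omega_i(f,[g,h]), \tag{23}$$

$$\omega_{i+j}([f,g],h)=\omega_i(f,[g,h])-\omega_j(g,[f,h])\qquad(i,j\ge1,\ i+j<n). \tag{24}$$

Taking $f=g=1$ in (24), we get $\omega_j(1,h)=\omega_1(1,h)$ for $j\le n-2$.

We claim that every $\omega_i(1,1)$ vanishes. For $n=2$ this is $[a,a]=0$. For $n=3$ it is (C6), because $\Phi_2(1)=[\Phi_1(1),\Phi_1(x)]=a^{(2)}$. For $n\ge4$,

$$\omega_1(1,1)=\omega_2(1,1)=-\omega_{n-2}(1,1)=-\omega_1(1,1),$$

and the remaining values agree with this one up to sign.

Now (23) with $f=h=1$ gives $\omega_i(g_1,1)=-\omega_i(1,g_1)$. Therefore

$$\omega_i(f,h)=\Psi_i([f,h])+f_1h_1\varepsilon_i(v),$$

with $\Psi_i$ of the form required of $\Phi_n$. Since $\omega_i(1,h)=\Psi_i(h_1)$, we have $\Psi_j=\Psi_1$ for $j\le n-2$. Antisymmetry gives $\Psi_{n-1}=\Psi_1$ and $\varepsilon_{n-i}=-\varepsilon_i$.

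For $n=2$ this shows $\varepsilon_1=0$. For $n\ge3$ the terms with $\Psi_1$ cancel in (24), and the coefficient of $f_1gh_2$ gives $\varepsilon_i=0$ for $i\le n-2$. Then also $\varepsilon_{n-1}=0$.

Set $\Phi_n=\Psi_1$. The remaining case $i=0$ of (22) follows from (23) with $f=1$. ∎

**Lemma 2.** For $i\ge0$ and $j\ge1$,

$$\rho_j'[\Phi_i(f)]=f\triangleright\rho_{i+j},\qquad [z,\Phi_i(f)]=0,\qquad \rho_j'[z]=0 .$$

*Proof.* We prove the first formula by induction on $n=i+j$. The case $n=1$ is (10). For $n\ge2$ and $1\le i<n$ write

$$\beta_i(f)=\rho_{n-i}'[\Phi_i(f)]=f\alpha_i+2f_1\gamma_i .$$

By definition $\gamma_1=\rho_n$. For $1\le i\le n-2$, (4) and (22) give

$$\beta_{i+1}([1,g])=D\beta_1(g)-g\triangleright\beta_i(1).$$

The coefficients of $g,g_1,g_2$ give

$$\alpha_i=\alpha_1,\qquad \alpha_{i+1}=2D\rho_n-\alpha_1,\qquad \gamma_{i+1}=\rho_n .$$

For $n\ge4$ we have $\alpha_2=\alpha_1$, and so $\alpha_1=D\rho_n$. For $n=2,3$ the same equality is (C5). Thus $\beta_i(f)=f\triangleright\rho_n$ for all $1\le i<n$.

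For $i=0$, apply (4) to $\rho_{n-1}$, $\Phi_1(f)$ and $\Phi_0(g)$:

$$[f,g]\triangleright\rho_n=f\triangleright\rho_n'[\Phi_0(g)]-g\triangleright(f\triangleright\rho_n).$$

Since $\triangleright$ is a representation of the bracket $[f,g]$, it follows that $\rho_n'[\Phi_0(g)]=g\triangleright\rho_n$.

Finally, $z$ commutes with $a$ and $\Phi_0$. So it commutes with $\Phi_1$, and with all $\Phi_i$ by (22). Then (4) gives $f\triangleright\rho_{j+1}'[z]=(\rho_j'[z])'[\Phi_1(f)]$, and the last formula follows by induction from $k'[z]=0$. ∎

The rest is the Gelfand–Dikii scheme [12], as used for energy dependent potentials in [7,8,15]. Put $\rho_0=u$. Define a linear map from polynomials in $\lambda$ to vector fields in $(u,v)$ by

$$\tilde\Phi(\lambda^if)=\big(\delta_{i0}f_3+f\triangleright\rho_i,\ \Phi_i(f)\big).$$

The two lemmas, with $D^3[f,h]=f\triangleright h_3-h\triangleright f_3$, give

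$$\rho_j'[\tilde\Phi(\lambda^if)]=\delta_{i+j,0}f_3+f\triangleright\rho_{i+j},\qquad [\tilde\Phi(\lambda^if),\tilde\Phi(\lambda^jh)]=\tilde\Phi(\lambda^{i+j}[f,h]). \tag{25}$$

Let $H=-\frac\lambda2+\sum_{j\ge0}\rho_j\lambda^{-j}$. The equation

$$\Pi D^2\Pi-\tfrac12(D\Pi)^2+H\Pi^2=-\tfrac\lambda2 \tag{26}$$

determines $\Pi=1+\sum_{n\ge1}\pi_n\lambda^{-n}$ recursively, with differential polynomials as coefficients. Its derivative gives $D^3\Pi+\Pi\triangleright H=0$. In particular,

$$\pi_1=u,\qquad \pi_2=u_2+\tfrac32u^2+k,\qquad \pi_n=u_{2n-2}+\text{nonlinear terms}.$$

Let $p_n=(\lambda^n\Pi)_+$ be the polynomial part, and set $K_n=\tilde\Phi(p_n)$. For $n\ge1$ the linear part of $K_n$ is $b\,q_{2n+1}$. The system (5) is $q_t=K_1+(0,z)$.

Since $p_n=\lambda^n\Pi+O(\lambda^{-1})$, the series $D^3p_n+p_n\triangleright H$ has no positive powers of $\lambda$. Comparing its other coefficients with (25), we get

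$$H'[K_n]=D^3p_n+p_n\triangleright H. \tag{27}$$

Under the variation $\delta H=D^3p+p\triangleright H$, $\delta\Pi=[p,\Pi]$, the left side $I$ of (26) changes by $p\,DI=0$. So $\Delta=\Pi'[K_n]-[p_n,\Pi]$ satisfies

$$\Delta D^2\Pi+\Pi D^2\Delta-D\Pi\,D\Delta+2H\Pi\Delta=0 .$$

The highest power of $\lambda$ here comes from $-\lambda\Delta$ alone. Hence $\Delta=0$, that is,

$$\Pi'[K_n]=[p_n,\Pi]. \tag{28}$$

By (25) and (28),

$$[K_n,K_l]=\tilde\Phi\big([p_n,p_l]+[p_l,\lambda^n\Pi]_+-[p_n,\lambda^l\Pi]_+\big)=-\tilde\Phi\big([\lambda^n\Pi,\lambda^l\Pi]_+\big)=0 .$$

By Lemma 2, the field $(0,z)$ preserves $H$ and $\Pi$ and commutes with every $\tilde\Phi(\lambda^if)$. So it commutes with every $K_n$. This proves (iii).

From (28),

$$D_t(1/\Pi)=D\big((\lambda+u)/\Pi\big).$$

For $v=0$ and constant $u$, $1/\Pi=(1-2u/\lambda)^{1/2}$. So the $n$th conserved density contains $u^n$ with nonzero coefficient, and these densities are nontrivial and independent. Proposition 1 is proved. ∎

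Equation (27) with $n=1$ gives the evolution of $u$ and the $\rho_j$. It is the compatibility condition of the formal linear problem

$$\psi_{xx}=-\tfrac12H\psi,\qquad \psi_t=(\lambda+u)\psi_x-\tfrac12u_x\psi .$$

## IV. Classification for arbitrary rank of $b$

We now prove Proposition 2. Sufficiency follows from Svinolupov's theorem and Proposition 1. Conversely, let (6) be irreducible and have a fifth order symmetry.

Let $J_0\subset J$ be the span of the values of $\langle\,,\rangle$. By (9) it is an ideal, hence a sum of simple summands of $J$. There are two cases.

**(A). $J_0\ne J$.** The component of $u$ in a simple summand outside $J_0$ satisfies a closed system. By irreducibility this is the whole system. So $b=1$ and $J$ is simple, and $J$ is Jordan by Svinolupov's theorem.

**(B). $J_0=J$.** The $P_y$ commute by (8), so by (9) the multiplication operators of $J$ commute. Thus $J$ is associative, and $J=\mathbb C^r$ with orthogonal idempotents $\mathbf e_1,\dots,\mathbf e_r$. Write $P_i,T_i$ for $P_{\mathbf e_i},T_{\mathbf e_i}$.

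Each pair $P_i,T_i$ satisfies (C1). Multiplying the second identity of (C1) on the left by $P_i$ gives $P_i(P_i-1)^2=0$. Let $U=U^1\oplus U^0$ be the generalized eigenspaces of $P_1$ for the eigenvalues 1 and 0. We show that the components of $q$ in $\mathbb C\mathbf e_1\oplus U^1$ form a closed system.

First, (9) shows that the $\mathbf e_1$-component of $\langle v,w\rangle$ is unchanged by $w\to P_1w$. So it vanishes for $w\in U^0$.

Second, by (8) both $P_j$ and $[P_1,T_j]$ commute with $P_1$. So all $P_j,T_j$ preserve $U^0$ and $U^1$. For $j\neq1$ we have $P_j=-P_1^{-1}[P_1,T_j]$ on $U^1$. Every positive power of $P_j$ therefore has zero trace there, and $P_j$ is nilpotent on $U^1$. Since $P_j(P_j-1)^2=0$ and $T_j=P_jT_j$, both $P_j$ and $T_j$ vanish on $U^1$.

Third, the part of the $v$-equation of degree two in $v$, restricted to $u\in\mathbb C\mathbf e_1$, is exactly (11), (12). So (13) holds, that is, $[P_1v_1,m]=0$. Consider the component of $m$ with arguments in $U^{\epsilon_1},U^{\epsilon_2}$ and value in $U^{\epsilon_0}$. The bracket acts on its symbol as multiplication by $\epsilon_0(\xi+\eta)-\epsilon_1\xi-\epsilon_2\eta$ plus a commuting nilpotent operator. This action is injective unless $\epsilon_0=\epsilon_1=\epsilon_2$. Hence $m$ does not couple $U^0$ and $U^1$.

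The subsystem is therefore closed, and irreducibility gives $r=1$. ∎

**Corollary 1.** Let $b$ be a projector of rank $N-1$, as in the degenerate class of [1], and assume (H). The only irreducible system with a fifth order symmetry is the Ito system

$$u_t=u_{xxx}+3uu_x+vv_x,\qquad v_t=(uv)_x .$$

*Proof.* Proposition 2 gives $N=2$. Irreducibility requires $k\neq0$, so $P=T=1$ by (C2). Then (C3) forces $a=z=0$. ∎

## V. Recursion operators and examples

When $P=1$, condition (C3) takes the form

$$T(y*w)=Ty*w+y*Tw,$$

$$Tz(y,w)=z(Ty,w)+z(y,Tw)+z(y,w),\qquad z(Tv,v)=0. \tag{29}$$

In this case

$$a^{(2)}=(v_1*v)*v+\mathcal N(v_1,Tv,v),$$

$$\mathcal N(y,w,v)=y*(w*v)-w*(y*v)-(y*w-w*y)*v .$$

The identity $\mathcal N=0$ says that $*$ is left-symmetric. Equivalently, $y\mapsto y*v$ is a Nijenhuis operator [16]. Left-symmetric algebras with such a form and derivation also occur in affine geometry [17]. Proposition 1 does not require $\mathcal N=0$, but the operator (2), (3) does.

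**Corollary 2.** Consider a system of Proposition 1 with $N\geq2$.

(a) If $P=1$, $z=0$ and $\mathcal N=0$, it has a hereditary recursion operator (2), (3).

(b) If $\langle\,,\rangle$ is nondegenerate, then $P=1$ and the system is irreducible. It then has a recursion operator (2), (3) only if $z=0$ and $\mathcal N=0$.

*Proof.* Let $\mathbf e$ be the unit of $J$ and $\ell(q)=u$. For $P=1$, define a product on $\mathbb C^N$ by $q\cdot\tilde q=s(\tilde q,q)-\ell(\tilde q)q$. For $y,w\in U$ it reads

$$\mathbf e\cdot\mathbf e=2\mathbf e,\quad y\cdot\mathbf e=0,\quad \mathbf e\cdot y=Ty,\quad y\cdot w=\langle y,w\rangle\mathbf e+y*w+z(y,w). \tag{30}$$

By (C5), $k'[a]$ is a total derivative, which means

$$\langle y*w-w*y,v\rangle=\langle y,w*v\rangle-\langle w,y*v\rangle .$$

Given this and (C2), the product (30) is left-symmetric exactly when $*+z$ is left-symmetric and has $T$ as a derivation. By (29), this means $z=0$ and $\mathcal N=0$.

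(a) Take $R\sigma=b\,D^2\sigma+\sigma\cdot q+q_1D^{-1}\ell(\sigma)$, which satisfies (3). Let $f_1=\ell(\sigma)$ and $h_1=\ell(\chi)$. Then

$$Z=R'[\sigma]\chi-R'[\chi]\sigma=\chi\cdot\sigma-\sigma\cdot\chi+hD\sigma-fD\chi,\qquad \ell(Z)=D[h,f],$$

$$R'[R\sigma]\chi-R'[R\chi]\sigma=D^3[h,f]\,\mathbf e+\chi\cdot(\sigma\cdot q)-\sigma\cdot(\chi\cdot q)+(hD\sigma-fD\chi)\cdot q+[h,f]\,q_1 .$$

By left symmetry the last expression is $RZ$, so $R$ is hereditary [18]. Taking $\sigma=q_1$ gives $R'[F]=F'R-RF'$.

(b) Condition (C2) gives $P=1$. Let $I\ne0$ be the kernel of a linear projection onto a closed subsystem. Then $bI$, $s(I,\cdot)$ and $s(\cdot,I)$ lie in $I$. By nondegeneracy $\mathbf e\in I$. Since $s(\mathbf e,y)=y$ on $U$, $I$ is the whole space.

Suppose that (2), (3) is a recursion operator, with some product $\cdot$. The coefficients of $R'[F]=F'R-RF'$ include the following identities ([1], Proposition 1), for all $y,w,\zeta\in\mathbb C^N$:

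$$c(y,bw)=b\,c(y,w),\qquad c(y,s(w,\zeta))=s(w,c(y,\zeta)),$$

$$y\cdot bw=b\big(y\cdot w+3c(y,w)-s(y,w)\big),$$

$$y\cdot s(w,\zeta)=s(y\cdot w,\zeta)+s\big(w,\,y\cdot\zeta+c(y,\zeta)\big)-s(y,\zeta)\cdot w-c(s(w,y),\zeta).$$

The first gives $c(y,\mathbf e)=\tilde\ell(y)\mathbf e$ for a linear form $\tilde\ell$. The $u$-component of the second, with $w,\zeta\in U$, then gives $c(y,\zeta)=\tilde\ell(y)\zeta$ by nondegeneracy. By (3), $y\cdot w=s(w,y)-\tilde\ell(w)y$.

The third identity, with $w=\mathbf e$ and $y\in U$, reads $(1-\tilde\ell(\mathbf e))y=3\tilde\ell(y)\mathbf e$. So $\tilde\ell=\ell$, and the product is (30). The fourth identity reduces to $y\cdot(\zeta\cdot w)-\zeta\cdot(y\cdot w)=(y\cdot\zeta-\zeta\cdot y)\cdot w$, which is left symmetry. ∎

The next corollary shows how much of the ansatz (2) can be deduced from the symmetry.

**Corollary 3.** Let $b$ have rank one, $N\ge2$, and let (1) have a fifth order symmetry. Then (1) has a hereditary recursion operator (2), (3), or it becomes triangular near a generic point after a point transformation.

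*Proof.* By (25), the fields $u,\rho_1,\rho_2,\dots$ evolve among themselves. If the $d\rho_j$ span $U^*$ at no point, they give a closed proper subsystem near a generic point.

Otherwise they span $U^*$ on a dense set. Lemma 2 gives

$$d\rho_j(Py)=d\rho_j(y),\qquad d\rho_j(z)=0,\qquad d\rho_j(y*v)=d\rho_{j+1}(y).$$

The first two give $P=1$ and $z=0$. Let $X_y$ be the derivative along $y*v$. The third relation gives

$$X_yX_w\rho_j=\partial_y\partial_w\rho_{j+2}-X_{y*w}\rho_j .$$

Antisymmetrizing in $y,w$, we get $d\rho_j(\mathcal N(y,w,v))=0$. So $\mathcal N=0$, and Corollary 2(a) applies. ∎

We give three examples. In each the form is nondegenerate, $P=1$, and $T$ is diagonal. We call the eigenvalue of $T$ on a field its $T$-weight.

**(A). A system with $z=0$ and $\mathcal N=0$.** For $N=3$,

$$u_t=u_{xxx}+3uu_x+(vw)_x,\qquad v_t=uv_x+\tfrac23u_xv,\qquad w_t=uw_x+\tfrac43u_xw+vv_x .$$

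Here $\rho_1=vw$, $\rho_2=\frac13v^3$, $\rho_3=0$ and $a^{(2)}=0$. This system is of the known kind [7,8], and it has the recursion operator of Corollary 2.

**(B). A system with $z\ne0$.** For $N=4$,

$$\begin{aligned}u_t&=u_{xxx}+3uu_x+(rw+\tfrac12v^2)_x, & r_t&=ur_x,\\ v_t&=(uv)_x+rr_x, & w_t&=uw_x+2u_xw-vr_x .\end{aligned}$$

The $T$-weights of $r,v,w$ are $0,1,2$. We have $a=0$ and $z=(0,\,rr_x,\,-vr_x)$. Both (29) and $k'[z]=0$ hold by inspection, and the other conditions are trivial. So the system is irreducible and has an infinite hierarchy. By Corollary 2 it has no recursion operator (2) that satisfies (3).

**(C). A system with $\mathcal N\neq0$.** For $N=6$,

$$\begin{aligned}u_t&=u_{xxx}+3uu_x+(v\bar v+w\bar w+\tfrac12r^2)_x, & r_t&=(ur)_x+wv_x,\\ v_t&=uv_x+\tfrac12u_xv, & \bar v_t&=u\bar v_x+\tfrac32u_x\bar v-wr_x,\\ w_t&=uw_x+\tfrac12u_xw, & \bar w_t&=u\bar w_x+\tfrac32u_x\bar w+vr_x-rv_x .\end{aligned}$$

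Here $z=0$. The terms of $a$ preserve the $T$-weight, which is (C3). Also

$$k'[a]=rwv_x-vwr_x+w(vr_x-rv_x)=0,$$

so $\rho_2=\rho_3=0$ and (C5) holds. The bracket $[a,a^{(2)}]$ is quartic and preserves the $T$-weight. Four fields have total $T$-weight at least 2, and no single field exceeds $\frac32$. So (C6) holds.

Denote the basis vectors by bold letters. Then $\mathbf v*\mathbf w=\mathbf r$ and $\mathbf r*\mathbf v=\bar{\mathbf w}$, while left multiplication by $\mathbf w$ is zero. Hence $\mathcal N(\mathbf v,\mathbf w,\mathbf v)=-\bar{\mathbf w}\ne0$.

This system has no recursion operator of the form (2), even without the normalization (3). If $R$ were one, then $Rq_x-F$ would be a purely quadratic symmetry. By the relation of Section II(A), it could contain only terms $vv$ in the $v$-equation. The cubic terms then show that it commutes with $\Phi(u)$. By (29), its value would have $T$-weight at least $\frac12+\frac12+1=2$, so it vanishes. Thus (3) would hold, contrary to Corollary 2(b).

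The conditions (C1)–(C6) are preserved under orthogonal direct sums of the data on $U$. Adding fields $y$ with $y_t=(uy)_x$, and the terms $\frac12y^2$ to $k$, extends (B) to every $N\ge4$ and (C) to every $N\geq6$.

## VI. Conclusion

We have classified, for all $N$, the irreducible KdV systems that have a projector as dispersion matrix, satisfy (H), and possess a fifth order symmetry. They are the Jordan systems and the irreducible systems among (5), and there are no mixed systems. For dispersion of rank one the conditions are necessary and sufficient without irreducibility, and one symmetry implies the whole hierarchy.

For rank one, the recursion operator postulated in [1] follows from the symmetry unless the system is triangular after a point transformation. The ansatz does lose integrable systems that are irreducible in the usual linear sense, as (B) and (C) show. In agreement with Corollary 3, both have a closed nonlinear subsystem: $u$ and $k$ satisfy the Ito equations.

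Our results do not cover matrices $b$ with several nonzero eigenvalues or with Jordan blocks, dispersive parts that violate (H), or the linear Fokas–Liu terms of [1]. They also do not cover systems whose first higher symmetry has another order or another linear part.
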